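\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{nThm}{Theorem}

\newcommand{\n}{\nabla}
\newcommand{\na}{\nabla^{*}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\Mo}{M^{\circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Infinitesimal Einstein rigidity of hyperbolic cone-manifolds:\\
a short proof by smoothing\\[2mm]
\large Rigidit\'e Einstein infinit\'esimale des c\^ones-vari\'et\'es
hyperboliques : une preuve par lissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent{\bf Abstract}

\smallskip\noindent
We give a short proof of Montcouquiol's rigidity theorem: on a compact
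hyperbolic cone-manifold of dimension $n\ge3$, singular along a closed
submanifold of codimension two with cone angles at most $2\pi$, every
angle-preserving infinitesimal Einstein deformation is trivial. The gauge
equation is solved for smooth approximations of the metric, whose curvature
operators are uniformly bounded below. No expansion near the singular locus
is needed. We also give a short proof of his existence theorem for
deformations that change the angles, when these are less than $\pi$.

\medskip\noindent{\bf R\'esum\'e}

\smallskip\noindent
Nous donnons une preuve courte du th\'eor\`eme de rigidit\'e de Montcouquiol,
pour des angles coniques au plus \'egaux \`a $2\pi$. L'\'equation de jauge est
r\'esolue pour des m\'etriques lisses approch\'ees, d'op\'erateur de courbure
uniform\'ement minor\'e, ce qui \'evite tout d\'eveloppement asymptotique. Nous
red\'emontrons aussi son th\'eor\`eme d'existence, pour des angles inf\'erieurs
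\`a $\pi$.
\par}

\vskip 1cm

A closed hyperbolic manifold of dimension at least $3$ has no non-trivial
infinitesimal Einstein deformation. Koiso's proof \cite{Koiso} (see also
\cite[\S12.H]{Besse}) puts the deformation in a good gauge and integrates a
Weitzenb\"ock formula by parts. Conical singularities change the picture, since
the cone angles can vary. Hodgson and Kerckhoff \cite{HK} proved that they are
the only parameters for a hyperbolic $3$-manifold singular along a link, as
long as they do not exceed $2\pi$. Some such restriction is necessary
\cite{Izm}.

Montcouquiol \cite{M0,M1,M2} carried Koiso's method over to cone-manifolds of
any dimension $n\ge3$ with angles less than $2\pi$. In dimension $3$, singular
loci with vertices were later treated by Mazzeo and Montcouquiol \cite{MM} and
by Weiss \cite{Weiss}. In all these works the hard step is to control the
solution of an elliptic equation near the singular locus, by separation of
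variables or by the theory of conic and edge operators. In \cite{M2} this takes
a spectral decomposition on the boundary of a tube, the indicial roots of the
resulting differential systems, a convergence argument for the series, and a
closed range theorem for $\n$.

The purpose of this note is to remove that step. A cone angle less than $2\pi$
is concentrated positive curvature, and the estimate needed for the gauge uses
only a lower curvature bound. We can therefore smooth the metric, solve the
gauge equation on a closed manifold, and take a weak limit.

The ingredients have a history. The reduction of rigidity to an estimate for
the gauge, and the way the last integration by parts is justified, are due to
Montcouquiol \cite[\S5.1]{M2}; we prove them again in full. Smoothing a cone
angle with a sign on the curvature is classical \cite{GT}, and the formula we
use is essentially that of Li and Mantoulidis \cite[\S3]{LM}, who applied it to
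scalar curvature. Cheeger \cite{Cheeger} showed that angles below $2\pi$ act
like a positive curvature operator in the Bochner technique. Bochner arguments
on smooth approximations of K\"ahler cone metrics appear in \cite{CGP}. Our
contribution is the observation that smoothing gives the whole gauge estimate,
provided the equation is written with the Hodge Laplacian. We do not know of an
earlier proof of the rigidity theorem along these lines.

\section{Presentation of the results}

Cone-manifolds are always compact, of dimension $n\ge3$, and singular along a
closed submanifold of codimension two. The main theorem is the following. It is
stated in \cite{M2} for angles strictly less than $2\pi$; allowing equality
costs nothing here.

\begin{nThm}[\ref{rigid}]
Let $M$ be a hyperbolic cone-manifold with cone angles at most $2\pi$. An
infinitesimal Einstein deformation $h_0$ with $h_0,\n h_0\in L^2$ is trivial.
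In particular, so is any infinitesimal Einstein deformation preserving the
angles.
\end{nThm}

We also recover the companion result of \cite{M2}.

\begin{nThm}[\ref{exist}]
Let $M$ be a hyperbolic cone-manifold with cone angles less than $\pi$. Every
first-order variation of the angles is induced by a normalized infinitesimal
Einstein deformation, which is unique modulo trivial deformations.
\end{nThm}

Section \ref{prelim} fixes the notation and Section \ref{analysis} contains a
standard density lemma. The new argument is in Section \ref{gauge}, and the
main theorem follows in Section \ref{secrigid}. Section \ref{secexist} proves
the second theorem and is not needed for the first. Apart from the density
lemma, we use only classical curvature identities and elliptic theory on smooth
manifolds. The further result of \cite[\S6]{M2}, on regularity along the
singular locus, is not discussed.

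\section{Preliminaries}\label{prelim}

\subsection{Cone-manifolds}

Let $M$ be a closed manifold, not necessarily orientable, and let
$\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_p$ be a closed submanifold of
codimension two, with components $\Sigma_i$. Put $\Mo=M\setminus\Sigma$.

\begin{Def}
A hyperbolic cone metric with angles $\alpha_1,\dots,\alpha_p>0$ is a metric
$g$ of curvature $-1$ on $\Mo$ which is given near each point of $\Sigma_i$, in
cylindrical coordinates, by
\begin{equation}\label{model}
g=dr^2+a^2\sinh^2\!r\,d\theta^2+\cosh^2\!r\,g_\Sigma,\qquad
a=\frac{\alpha_i}{2\pi},\quad \theta\in\mathbb R/2\pi\mathbb Z,
\end{equation}
where $g_\Sigma$ is a hyperbolic metric on $\Sigma_i$ (any metric if $n=3$).
\end{Def}

The function $r$ is the distance to $\Sigma$. We fix $r_0>0$ such that
$\{r<r_0\}$ is a disjoint union of tubes covered by such charts. The coordinate
$\theta$ is only local: changes of chart have the form
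$\theta\mapsto\pm\theta+\text{const}$. The smooth structure at $\Sigma$ is the
one given by $r\cos\theta$, $r\sin\theta$ and coordinates on $\Sigma$.

Tensors are defined on $\Mo$, and their derivatives are taken in the sense of
distributions on $\Mo$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the
$L^2$ product and norm, $C_0^\infty$ for the smooth tensors with compact support
in $\Mo$, and
$$L^{1,2}=\{u\in L^2\ :\ \n u\in L^2\}.$$

\subsection{Deformations of cone-manifolds}

An infinitesimal deformation is a symmetric $2$-tensor. It is \emph{trivial} if
it has the form $\delta^*\eta=\frac12\mathcal L_{\eta^\sharp}g$ for a $1$-form
$\eta$.

Given $\dot\alpha\in\mathbb R^p$, differentiate \eqref{model} with respect to
the angle, and cut off the result by a function $\chi(r)$ equal to $1$ near $0$
and to $0$ near $r_0$. This gives the bounded tensor
$$m_{\dot\alpha}=2\,\frac{\dot\alpha_i}{\alpha_i}\,\chi(r)\,
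a^2\sinh^2\!r\,d\theta^2\quad\text{on the tube around }\Sigma_i,$$
which we extend by zero. Following \cite[\S2.2 and \S5]{M2}, we say that $h$
\emph{induces the variation} $\dot\alpha$ if $h-m_{\dot\alpha}$ is the sum of an
$L^{1,2}$ tensor and a trivial deformation. It \emph{preserves the angles} if
this holds with $\dot\alpha=0$.

\subsection{The linearized Einstein equation and the normalization equation}

We use the conventions of \cite{Besse}. Thus $\delta h=\na h$ on symmetric
tensors, and $\Delta=d\delta+\delta d$ on forms. For a $1$-form $\eta$,
\begin{equation}\label{split}
\n\eta=\delta^*\eta+\tfrac12d\eta,\qquad \tr\delta^*\eta=-\delta\eta .
\end{equation}
The Bianchi operator is $\beta h=\delta h+\frac12d\tr h$, and $h$ is
\emph{normalized} if $\beta h=0$. At a hyperbolic metric, twice the
linearization of $g\mapsto\mathrm{Ric}_g+(n-1)g$ is \cite[\S1.K]{Besse}
\begin{equation}\label{lin}
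E'=P-2\delta^*\beta,\qquad\text{where}\quad Ph=\na\n h-2h+2(\tr h)g .
\end{equation}
An \emph{infinitesimal Einstein deformation} is a solution of $E'h=0$.
Diffeomorphism invariance and the contracted Bianchi identity give
$E'\delta^*=0$ and $\beta E'=0$. By \eqref{split} and Bochner's formula
$\Delta=\na\n-(n-1)$ on $1$-forms,
\begin{equation}\label{L}
L:=2\beta\delta^*=\na\n+(n-1)=\Delta+2(n-1).
\end{equation}
So $h_0-\delta^*\eta$ is normalized exactly when $L\eta=2\beta h_0$.

Finally, regard a $2$-tensor $T$, symmetric or not, as a $1$-form with values
in $T^*M$. Put $(d^\n T)_{ijk}=\n_iT_{jk}-\n_jT_{ik}$, and let
$(\delta^\n A)_{jk}=-\n^iA_{ijk}$ be the formal adjoint. For symmetric $h$, the
Ricci identity in curvature $-1$ reads
$\n^i\n_jh_{ik}=\n_j\n^ih_{ik}-nh_{jk}+(\tr h)g_{jk}$. This yields Koiso's
Weitzenb\"ock formula
\begin{equation}\label{koiso}
Ph=\delta^\n d^\n h+\n\delta h+(n-2)h+(\tr h)g .
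\end{equation}

\section{$L^2$ analysis on cone-manifolds}\label{analysis}

The next lemma is the familiar fact that codimension two has zero capacity. It
holds for all cone angles.

\begin{Lem}\label{dense}
For tensors of any type, $C_0^\infty$ is dense in $L^{1,2}$.
\end{Lem}

\begin{proof}
Let $u\in L^{1,2}$. The truncations $u_N=u/\max(1,|u|/N)$ satisfy
$|\n u_N|\le|\n u|$ and agree with $u$ where $|u|\le N$. They converge to $u$ in
$L^{1,2}$ by dominated convergence, so we may assume that $u$ is bounded.

Let $\chi_\e$ be $0$ for $r\le\e^2$, $1$ for $r\ge\e$, and
$\log(r/\e^2)/|\log\e|$ in between. The level sets of $r$ have volume $O(r)$, so
$$\|d\chi_\e\|^2\le\frac{C}{|\log\e|^2}\int_{\e^2}^{\e}\frac{dr}{r}
=\frac{C}{|\log\e|}\longrightarrow0 .$$
Hence $\chi_\e u\to u$ in $L^{1,2}$. Each $\chi_\e u$ has compact support in
$\Mo$ and can be mollified.
\end{proof}

\begin{Cor}\label{vanish}
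If $u\in L^{1,2}$ and $\na\n u+cu=0$ with $c>0$, then $u=0$.
\end{Cor}

\begin{proof}
Pair the equation with $u_k\in C_0^\infty$ converging to $u$ in $L^{1,2}$. In
the limit, $\|\n u\|^2+c\|u\|^2=0$.
\end{proof}

\section{Normalization by the Bianchi gauge}\label{gauge}

In this section all cone angles are at most $2\pi$, that is, $a\le1$ in
\eqref{model}. We put $\kappa=\max_i(2\pi/\alpha_i)^2\ge1$.

\subsection{Smoothing the metric}

\begin{Lem}\label{smooth}
For each $\e\in(0,r_0)$ there is a smooth metric $g_\e$ on the closed manifold
$M$ which equals $g$ outside $\{r<\e\}$, and whose curvature operator has all
its eigenvalues $\ge-\kappa$.
\end{Lem}

\begin{proof}
On each tube choose a smooth \emph{nondecreasing} function $\psi(r)$, equal to
$a$ near $0$ and to $1$ for $r\ge\e$. Set
$$g_\e=\psi(r)^2dr^2+a^2\sinh^2\!r\,d\theta^2+\cosh^2\!r\,g_\Sigma .$$
This is well defined, since $g_\e-g=(\psi^2-1)\,dr^2$. Near $\Sigma$ it equals
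$a^2(dr^2+\sinh^2\!r\,d\theta^2)+\cosh^2\!r\,g_\Sigma$, which is smooth across
$r=0$.

With $ds=\psi\,dr$, $F=a\sinh r$ and $G=\cosh r$, the metric is the doubly
warped product $ds^2+F^2d\theta^2+G^2g_\Sigma$. Take an orthonormal frame
$e_s,e_\theta,e_1,\dots,e_{n-2}$ adapted to the three factors. By the usual
warped product formulas, the wedge products of pairs of these vectors
diagonalize the curvature operator. Writing $\psi'=d\psi/dr$, the eigenvalues
are
\begin{align*}
K_{s\theta}&=-\frac{F_{ss}}{F}=-\frac1{\psi^2}+\frac{\psi'}{\psi^3}\coth r,
&K_{\theta j}&=-\frac{F_sG_s}{FG}=-\frac1{\psi^2},\\
K_{sj}&=-\frac{G_{ss}}{G}=-\frac1{\psi^2}+\frac{\psi'}{\psi^3}\tanh r,
&K_{jk}&=-\frac{1+G_s^2}{G^2}=-\frac{1+\psi^{-2}\sinh^2r}{\cosh^2r},
\end{align*}
the last one being absent if $n=3$. Since $\psi'\ge0$ and $a\le\psi\le1$, each
is at least $-\psi^{-2}\ge-\kappa$. The bound extends to $\Sigma$ by continuity,
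and outside the tubes the curvature is $-1$.
\end{proof}

Recall the Weitzenb\"ock formula $\Delta=\na\n+W$ on $q$-forms. If the curvature
operator is $\ge-\kappa$, then $W\ge-q(n-q)\kappa$ (Gallot and Meyer \cite{GM}).
For $g_\e$ this is immediate: in the frame above, $W$ multiplies the basic form
$e^I$ by $\sum_{j\in I,\,k\notin I}K_{jk}$. Integrating over the closed manifold
$(M,g_\e)$, we get
\begin{equation}\label{gaffney}
\|\n\omega\|^2\le\|d\omega\|^2+\|\delta\omega\|^2+q(n-q)\kappa\,\|\omega\|^2
\end{equation}
for every $q$-form $\omega$ of Sobolev class $H^1$. All operators and norms here
are those of $g_\e$, and the constant does not depend on $\e$.

\subsection{Solving the normalization equation}

\begin{Prop}\label{solve}
For every $1$-form $\phi\in L^2$, the equation $L\eta=\phi$ has a solution such
that $\eta$, $d\eta$ and $\delta\eta$ all belong to $L^{1,2}$.
\end{Prop}

\begin{proof}
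Put $c=2(n-1)$ and $M_\e=M\setminus\{r\le\e\}$. Let $\phi_\e$ be equal to $\phi$
on $M_\e$ and to $0$ elsewhere. On the closed Riemannian manifold $(M,g_\e)$
there is a $1$-form $\eta_\e\in H^2$ with
$$(d\delta+\delta d+c)\,\eta_\e=\phi_\e .$$
In this paragraph, operators and norms refer to $g_\e$. The forms
$d\delta\eta_\e$ and $\delta d\eta_\e$ are orthogonal, so
$$\|d\delta\eta_\e\|^2+\|\delta d\eta_\e\|^2
+2c\big(\|d\eta_\e\|^2+\|\delta\eta_\e\|^2\big)+c^2\|\eta_\e\|^2
=\|\phi_\e\|^2\le\|\phi\|_{L^2(g)}^2 .$$
Now apply \eqref{gaffney} to $\eta_\e$ and to the closed form $d\eta_\e$. We
find that
\begin{equation}\label{four}
\eta_\e,\qquad\n\eta_\e,\qquad\n d\eta_\e,\qquad d\delta\eta_\e
\end{equation}
are bounded in $L^2(g_\e)$, uniformly in $\e$.

Restrict the four tensors \eqref{four} to $M_\e$, where $g_\e=g$, and extend
them by zero. They are bounded in $L^2(g)$, so they converge weakly along some
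sequence $\e\to0$. Call the first limit $\eta$. The support of any tensor in
$C_0^\infty$ lies in $M_\e$ for small $\e$. Testing against such tensors shows
that the other three limits are $\n\eta$, $\n d\eta$ and $d\delta\eta$, and that
$(\Delta+c)\eta=\phi$. By \eqref{L}, this is the equation $L\eta=\phi$.
\end{proof}

\noindent\emph{Remark.} The two expressions for $L$ in \eqref{L} define
different operators for $g_\e$, and it matters that we use the second. The
curvature of $g_\e$ is not uniformly bounded above. With the Hodge Laplacian it
enters only through \eqref{gaffney}, where its large part has the favourable
sign.

\section{Infinitesimal Einstein deformations}

\subsection{Infinitesimal rigidity}\label{secrigid}

\begin{Thm}\label{rigid}
Let $M$ be a hyperbolic cone-manifold with cone angles at most $2\pi$, and let
$h_0\in L^{1,2}$ be a symmetric $2$-tensor with $E'h_0=0$. Then
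$h_0=\delta^*\eta$ for a $1$-form $\eta\in L^{1,2}$, which is smooth if $h_0$
is. Consequently, every infinitesimal Einstein deformation preserving the angles
is trivial.
\end{Thm}

\begin{proof}
Take $\eta$ from Proposition \ref{solve} with $\phi=2\beta h_0\in L^2$. Since
$L$ is elliptic, $\eta$ is smooth if $h_0$ is. The tensor $h=h_0-\delta^*\eta$
is in $L^2$ and satisfies $\beta h=0$ and $E'h=0$. Hence $Ph=0$ by \eqref{lin}.
We show that $h=0$.

The function $\tr h=\tr h_0+\delta\eta$ is in $L^{1,2}$, and the trace of $Ph=0$
is $(\na\n+2(n-1))\tr h=0$. By Corollary \ref{vanish}, $\tr h=0$. Then
$\delta h=\beta h=0$, and \eqref{koiso} becomes
\begin{equation}\label{final}
\delta^\n d^\n h+(n-2)h=0 .
\end{equation}

By \eqref{split},
$$h=T-\n\eta,\qquad\text{where}\quad T=h_0+\tfrac12d\eta\in L^{1,2}.$$
Using Lemma \ref{dense}, choose $T_k,\eta_k\in C_0^\infty$ converging to $T$ and
$\eta$ in $L^{1,2}$. Put $S_k=T_k-\n\eta_k$, so that $S_k\to h$ in $L^2$. By the
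Ricci identity, $d^\n\n$ acts on $1$-forms as a curvature term $\mathcal R$, of
order zero and with bounded coefficients. Therefore
$$d^\n S_k=d^\n T_k-\mathcal R\eta_k\ \longrightarrow\
d^\n T-\mathcal R\eta=d^\n h\qquad\text{in }L^2 .$$
Pairing \eqref{final} with $S_k\in C_0^\infty$ gives
$$0=\ip{d^\n h}{d^\n S_k}+(n-2)\ip{h}{S_k}\ \longrightarrow\
\|d^\n h\|^2+(n-2)\|h\|^2 .$$
As $n\ge3$, we get $h=0$. The last assertion of the theorem follows from the
definition of angle-preserving deformations, since $E'\delta^*=0$.
\end{proof}

\subsection{Einstein deformations that change the angles}\label{secexist}

To construct deformations we will solve an equation $Pu=-k$ and check that
$\beta u=0$. For this we split tensors near $\Sigma$ into a rotation-invariant
part and a remainder.

Let $U=\{0<r<r_1\}$, with $r_1\le r_0$, be a punctured tube around one component
of $\Sigma$. For a tensor $u$ on $U$, let $\bar u$ be its average under the
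rotations $\theta\mapsto\theta+t$. The average does not depend on the chart. As
rotations are isometries, averaging is bounded on $L^2(U)$ and commutes with
$\n$, $\beta$, $L$ and $P$. We take components in the rotation-invariant
orthonormal coframe formed by $e^r=dr$, $e^\theta=a\sinh r\,d\theta$, and
$\cosh r$ times a local orthonormal coframe of $\Sigma$.

\begin{Lem}\label{invariant}
Let $u$ be a smooth rotation-invariant symmetric $2$-tensor on $U$ with
$u,\n u\in L^2(U)$ and $Pu=0$. Then $\n\n u$ is bounded near $\Sigma$.
\end{Lem}

\begin{proof}
Replace $a$ by $1$ in \eqref{model}. This gives a hyperbolic metric $\hat g$ on
the tube which is smooth across $\Sigma$. Let $\hat u$ have the same components
in the coframe of $\hat g$ as $u$ has in the coframe of $g$. These components do
not depend on $\theta$, so the local isometries $\theta\mapsto a\theta$ from $g$
to $\hat g$ carry $u$ to $\hat u$. Thus, off $\Sigma$, we have $\hat P\hat u=0$
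and $|\hat\n^j\hat u|_{\hat g}=|\n^ju|_g$ for all $j$.

The proof of Lemma \ref{dense} applies to $\hat g$, for tensors vanishing near
$r=r_1$. Applied to a cut-off of $\hat u$, it shows that $\hat u$ is of class
$H^1$ across $\Sigma$. Applied to test tensors on the full tube, it shows that
$\hat P\hat u=0$ holds weakly across $\Sigma$. By elliptic regularity, $\hat u$
is smooth there.
\end{proof}

The remainder is handled by a weighted energy estimate in the manner of Agmon
\cite{Agmon}.

\begin{Lem}\label{meanzero}
Suppose that the cone angle is less than $\pi$. Let $\zeta\in L^2(U)$ be a
smooth $1$-form with $\bar\zeta=0$ and $L\zeta=0$. Then $\n\zeta$ is square
integrable near $\Sigma$.
\end{Lem}

\begin{proof}
Let $J$ send $e^r$ to $e^\theta$, $e^\theta$ to $-e^r$, and the other coframe
elements to $0$. With $\partial_\theta$ acting on components,
$$\n_{e_\theta}\zeta=\frac{\partial_\theta\zeta}{a\sinh r}+\coth r\,J\zeta .$$
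The components of $\zeta$ have mean zero on each $\theta$-circle. By Wirtinger's
inequality, the $L^2$ norm of $\n_{e_\theta}\zeta$ on such a circle is at least
$(a^{-1}-\cosh r)/\sinh r$ times that of $\zeta$. Since $a^{-1}>2$, we can shrink
$r_1$ so that this factor is at least $\mu/r$ for a constant $\mu>1$. Then, for
every Lipschitz function $w=w(r)$,
\begin{equation}\label{hardy}
\mu\,\|w\zeta/r\|\le\|\n(w\zeta)\| .
\end{equation}

If $w$ has compact support in $(0,r_1)$, integration by parts gives
$$0=\ip{L\zeta}{w^2\zeta}=\|\n(w\zeta)\|^2+(n-1)\|w\zeta\|^2-\|w'\zeta\|^2 .$$
So $\|\n(w\zeta)\|\le\|w'\zeta\|<\infty$. This inequality persists for any
Lipschitz $w\ge0$ vanishing at $0$ and $r_1$: apply it to $(w-\tau)_+$, let
$\tau\to0$, and use Fatou's lemma.

Take $w=\min(r/\e,\,1,\,2-2r/r_1)$ with $\e<r_1/2$. Then $|w'|\le w/r$ for
$r<r_1/2$, and $|w'|=2/r_1$ for $r>r_1/2$. By \eqref{hardy},
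$$\|\n(w\zeta)\|^2\le\|w\zeta/r\|^2+4r_1^{-2}\|\zeta\|^2
\le\mu^{-2}\|\n(w\zeta)\|^2+4r_1^{-2}\|\zeta\|^2 .$$
Hence $\|\n(w\zeta)\|$ is bounded independently of $\e$. Since $w=1$ on
$[\e,r_1/2]$, the lemma follows on letting $\e\to0$.
\end{proof}

\begin{Thm}\label{exist}
Let $M$ be a hyperbolic cone-manifold with cone angles less than $\pi$, and let
$\dot\alpha\in\mathbb R^p$. There is a smooth $h\in L^2$ with $E'h=0$ and
$\beta h=0$ which induces the variation $\dot\alpha$. Any two infinitesimal
Einstein deformations inducing $\dot\alpha$ differ by a trivial deformation.
\end{Thm}

\begin{proof}
Uniqueness follows from Theorem \ref{rigid}. Near $\Sigma$, the tensor
$m_{\dot\alpha}$ is the derivative of a family of hyperbolic metrics. So
$k=E'm_{\dot\alpha}$ is in $C_0^\infty$, and $\beta k=0$.

For symmetric $v\in C_0^\infty$ we have $\ip{Pv}{v}\ge\|v\|^2$ by \eqref{koiso},
and $\ip{Pv}{v}\ge\|\n v\|^2-2\|v\|^2$ by \eqref{lin}. By Lemma \ref{dense}, the
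quadratic form of $P$ is therefore coercive on $L^{1,2}$. The Lax--Milgram
theorem gives $u\in L^{1,2}$ with $Pu=-k$, and $u$ is smooth on $\Mo$.

Put $\xi=\beta u\in L^2$. From $\beta E'=0$ we get $\beta P=L\beta$, so
$L\xi=-\beta k=0$. On a tube where $k=0$, write
$\xi=\beta\bar u+(\xi-\bar\xi)$. Lemma \ref{invariant} applies to $\bar u$, and
Lemma \ref{meanzero} applies to $\xi-\bar\xi$. Thus $\xi\in L^{1,2}$, and
$\xi=0$ by Corollary \ref{vanish}. It follows that $E'u=Pu=-k$, so
$h_1=m_{\dot\alpha}+u\in L^2$ is an Einstein deformation inducing $\dot\alpha$.

It remains to normalize $h_1$. By the Riesz representation theorem there is a
$1$-form $\eta\in L^{1,2}$ such that
$$\ip{\n\eta}{\n\sigma}+(n-1)\ip{\eta}{\sigma}
=2\ip{h_1}{\delta^*\sigma}+\ip{\tr h_1}{\delta\sigma}
\qquad\text{for all }\sigma\in L^{1,2}.$$
Then $L\eta=2\beta h_1$, so $\eta$ is smooth on $\Mo$, and
$h=h_1-\delta^*\eta$ has the required properties.
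\end{proof}

\end{document}
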